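\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\qt}{\mathbb T_\theta^d}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ri}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Commutators of order at most $-d/2$ on quantum tori]{Weak Schatten
class commutators on quantum tori:\\ Riesz potentials of order at most $-d/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

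\thanks{{\em 2020 Mathematics Subject Classification:} Primary 47B10, 35P20.
Secondary 46L51, 47B47.}
\thanks{{\em Key words:} Quantum tori, commutators, weak Schatten classes,
triangular truncation, continued fractions}

\begin{abstract}
Let $I_\theta^\epsilon$ be the Riesz potential on a quantum torus of
dimension $d\geq2$. For $-\frac d2<\epsilon<1$, $\epsilon\ne0$, it is known
that $[I_\theta^\epsilon,M_x]\in\cL_{\frac d{1-\epsilon},\infty}$ exactly when
$x\in\dot W^1_{\frac d{1-\epsilon}}$. We treat the remaining orders
$\epsilon\leq-\frac d2$, for every deformation matrix $\theta$. Membership is
characterised, with equivalence of quasi-norms, by a weak type condition on
the gradient of $x$ together with a condition on a continued fraction formed
from the Littlewood--Paley pieces of $x$. Orders with $\frac d{1-\epsilon}\leq1$
are included. The only case not settled is necessity at
$(d,\epsilon)=(2,-1)$. We also prove singular value asymptotics for
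$x\in\dot W^1_r$, $r>\frac{2d}{d+2}$, and for $r=\frac{2d}{d+2}$ when $d\geq3$
and $\epsilon<-\frac d2$. This threshold is sharp for $\theta=0$.
\end{abstract}
\maketitle

\section{Introduction}

This paper takes up the range of orders left open by Zhang \cite{Z} for the
commutators
\[
 [I_\theta^\epsilon,M_x]\quad\text{acting on }L_2(\qt).
\]
Here $d\geq2$ and $\theta$ is any real antisymmetric $d\times d$ matrix. The
operator $M_x$ multiplies on the left by $x\in L_1(\qt)$, while
$I_\theta^\epsilon U^n=|n|^\epsilon U^n$ for $n\ne0$ and
$I_\theta^\epsilon1=0$. If $x$ is smooth and not constant, and
$0\ne\epsilon<1$, the singular values of the commutator decay exactly like
$t^{-\frac{1-\epsilon}d}$. The problem is to find all $x$ that achieve this
rate.

On $\mathbb R^d$, Janson and Peetre \cite{JP} studied the Schatten classes
above the critical exponent. Frank, Sukochev and Zanin \cite{FSZ} showed that,
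for $-\frac d2<\epsilon<1$ and $\epsilon\neq0$, the critical weak Schatten
class corresponds to $\dot W^1_{\frac d{1-\epsilon}}$, and they found the
singular value asymptotics. Zhang \cite{Z} proved the same statements on
quantum tori, and Pang, Wang and Zhang \cite{PWZ} did so on quantum Euclidean
spaces. Operator-valued symbols are considered in \cite{MXZ}. The restriction
$\epsilon>-\frac d2$ says that the critical exponent exceeds $\frac{2d}{d+2}$.
The same threshold occurs in Frank's recent estimates for more general
commutators \cite{Fr}.

On $\mathbb R^d$ and for $-d<\epsilon\leq-\frac d2$, the commutator is
unbounded for every nonzero test function \cite[Lemma~3.3]{FSZ}. On tori there
is no such obstruction. For $\epsilon\leq-\frac d2$, two necessary conditions
are given in \cite{Z}: a Hilbert--Schmidt condition and, when $\epsilon>1-d$,
the Sobolev condition. It is also shown there that the Sobolev condition is
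not sufficient. We shall see that the two conditions together are still not
sufficient, and we determine the correct condition.

\subsection*{Main results}
From now on
\[
 s=-\epsilon\geq\frac d2,\qquad p=\frac d{1-\epsilon}=\frac d{1+s}<2 .
\]
Let $D=(D_1,\dots,D_d)$ with $D_iU^n=n_iU^n$, and let
$\alpha_t(U^n)=e^{\ri t\cdot n}U^n$. Fix an even
$\chi\in C_c^\infty(\mathbb R^d)$ with values in $[0,1]$, equal to $1$ on
$[-1,1]^d$ and supported in $[-2,2]^d$. Put $S_k=\chi(2^{-k}D)$ and
$x_k=(S_k-S_{k-1})x$, so that $x-\tau(x)=\sum_{k\geq0}x_k$. Our first quantity
is a weak $L_p$ quasi-norm of the regularised gradient:
\[
 G(x)^p=\sup_{\lambda>0}\lambda^p\sum_{i=1}^d\sum_{k\geq0}2^{kd}\,
 \tau\Big(\log\big(1+\lambda^{-2}4^{-k(1+s)}|D_iS_kx|^2\big)\Big).
\]
The second uses the averages
\[
 A_k(y)=\int_{[0,1)^d}\alpha_{2\pi2^{-k}u}(y)\,du,\qquad
 A_k'(y)=2^{-d}\sum_{\omega\in\{0,1\}^d}\alpha_{\pi2^{-k}\omega}(y).
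\]
Given $K\geq0$ and $\lambda>0$, define positive elements of $L_\infty(\qt)$ by
the finite continued fraction
\begin{equation}\label{eq:cf}
 z_{K+1}=0,\qquad
 z_k=\lambda^{-2}4^{-ks}A_k(|x_k|^2)
     +4^sA_k'\Big(\frac{z_{k+1}}{1+z_{k+1}}\Big),\quad 0\leq k\leq K,
\end{equation}
and set
\[
 F(x)^p=\sup_{K\geq0,\ \lambda>0}\lambda^p\sum_{k=0}^K2^{kd}\,
 \tau\big(\log(1+z_k)\big),\qquad
 \|x\|_{X_\epsilon}=G(x)+F(x)+F(x^*).
\]
If the denominator in \eqref{eq:cf} is dropped, $z_k$ becomes a multiple of
the local square function $A_k(\sum_{k\le l\le K}|x_l|^2)$. So $F$ measures a
local $L_2$ oscillation that is truncated at each scale.

We begin with the upper estimate. The constants in all three theorems are
independent of $\theta$.

\begin{thm}\label{thm:upper}
Let $d\geq2$, $\epsilon\leq-\frac d2$ and $x\in L_1(\qt)$. If
$\|x\|_{X_\epsilon}<\infty$, then
$[I_\theta^\epsilon,M_x]\in\cL_{p,\infty}$ and
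\[
 \big\|[I_\theta^\epsilon,M_x]\big\|_{p,\infty}
 \leq c_{d,\epsilon,\chi}\|x\|_{X_\epsilon}.
\]
\end{thm}

Next come the asymptotics, under a Sobolev hypothesis whose exponent does not
depend on $\epsilon$.

\begin{thm}\label{thm:weyl}
Let $d\geq2$, $\epsilon\leq-\frac d2$ and $r_0=\frac{2d}{d+2}$. Suppose that
$r>r_0$, or that $r=r_0$, $d\geq3$ and $\epsilon<-\frac d2$. If
$x\in\dot W^1_r(\qt)$, then
$\|[I_\theta^\epsilon,M_x]\|_{p,\infty}\leq c_{d,\epsilon,r}\|x\|_{\dot W^1_r}$
and
\begin{equation}\label{eq:weyl}
 \lim_{t\to\infty}t^{\frac1p}\mu\big(t,[I_\theta^\epsilon,M_x]\big)
 =|\epsilon|\Big(\frac1d\int_{\mathbb S^{d-1}}
 \tau\Big(\Big|\sum_{i=1}^d\omega_iD_ix\Big|^p\Big)d\omega\Big)^{\frac1p},
\end{equation}
where $d\omega$ is the unnormalised surface measure.
\end{thm}

The last theorem is the converse of the first, and is the principal result.

\begin{thm}\label{thm:lower}
Let $d\geq2$, $\epsilon\leq-\frac d2$ and $(d,\epsilon)\ne(2,-1)$. If
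$x\in L_1(\qt)$ and $[I_\theta^\epsilon,M_x]\in\cL_{p,\infty}$, then
\[
 \|x\|_{X_\epsilon}\leq c'_{d,\epsilon,\chi}
 \big\|[I_\theta^\epsilon,M_x]\big\|_{p,\infty}.
\]
\end{thm}

\subsection*{Discussion on the range}
\begin{enumerate}[(i)]
\item Combined with \cite[Theorems~1.1 and~1.3]{Z}, which cover
$-\frac d2<\epsilon<1$, Theorems~\ref{thm:upper} and~\ref{thm:lower}
characterise membership in $\cL_{\frac d{1-\epsilon},\infty}$ for every
$\theta$, every $d\geq2$ and every nonzero $\epsilon<1$, with one exception.
At $(d,\epsilon)=(2,-1)$ our condition is sufficient, but we have not been
able to decide whether it is necessary.

\item For $1-d<\epsilon\leq-\frac d2$, the quantity $G(x)$ may be replaced by
the Sobolev norm:
\[
 \big\|[I_\theta^\epsilon,M_x]\big\|_{p,\infty}
 \approx\|x\|_{\dot W_p^1}+F(x)+F(x^*).
\]
This follows from the two theorems, Proposition~\ref{prop:simple}(i) and
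\cite[Theorem~1.3]{Z}.

\item For $\theta=0$ and $\epsilon<-\frac d2$, the denominator in
\eqref{eq:cf} may be dropped; see Proposition~\ref{prop:simple}(ii). The
criterion is then a weak type oscillation condition in the spirit of Rochberg
and Semmes \cite{RS}. For general $\theta$ we prove only that this simpler
condition is sufficient.

\item For $\theta=0$, Theorem~\ref{thm:weyl} fails if $1\leq r<r_0$, because
$\dot W^1_r\not\subset L_2$; see \eqref{eq:HS}. It also fails for $r=r_0$,
$d\geq3$ and $\epsilon=-\frac d2$, by \cite[Example~3.8]{Z}. We do not treat
$r=1$ in dimension two. Unlike in the range $\epsilon>-\frac d2$, membership in
$\cL_{p,\infty}$ does not imply \eqref{eq:weyl}; see Example~\ref{ex}.
\end{enumerate}

\subsection*{Determinants and triangular truncation}
The lower triangular part of the commutator, taken with respect to dyadic
frequency blocks, is essentially a paraproduct. We compare it with a Carleson
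embedding on the dyadic tree, whose determinant is computed exactly by
\eqref{eq:cf}. Recursions of this kind are the Riccati equations of filtering
on trees \cite{CWB}. The comparison uses piecewise polynomial approximation,
as in Birman and Solomyak \cite{BS}, and a trace argument modelled on the
noncommutative Stein inequality \cite{PX}.

The main difficulty is to recover the triangular part from the commutator. For
$p>1$ one could use Macaev's theorem \cite{GK}, but triangular truncation is
unbounded for $p\leq1$ \cite{GK,AP}. We replace it by a determinant inequality
for arbitrary matrices, Lemma~\ref{lem:matrix}. For commutators, the error
terms in this inequality carry a factor $2^{-qd\frac{s-1}{s+1}}$, where $q$ is
at our disposal. They can be absorbed as soon as $s>1$, and this is the only
reason for the exception in Theorem~\ref{thm:lower}. Localising in frequency
and absorbing the errors is a familiar strategy for Hankel operators and
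paracommutators with $p<1$; see \cite{Peller,Peng}.

\subsection*{Organisation}
Section~\ref{sec:pre} sets up notation and the basic estimates. In
Section~\ref{sec:model} we identify $F(x)$ with the quasi-norm of a model
operator. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.
Section~\ref{sec:tri} deals with triangular truncation, and
Section~\ref{sec:lower} completes the proof of Theorem~\ref{thm:lower}.
Section~\ref{sec:weyl} contains the proof of Theorem~\ref{thm:weyl}, the
simplified criteria and the example.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum tori}
We refer to \cite{XXY} for background. Write $\cM=L_\infty(\qt)$ and
$H=L_2(\qt)$. The monomials $U^n$, $n\in\mathbb Z^d$, are unitaries and form
an orthonormal basis of $H$. Let $X_{mn}$ be the matrix of an operator $X$ in
this basis, and let $\sigma\circ X$ have the matrix $\sigma(m,n)X_{mn}$. The
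entry $(M_y)_{mn}$ equals $\widehat y(m-n)$ times a unimodular factor that
does not depend on $y$. Hence multiplying it by $g(m-n)$ gives the matrix of
$M_{g(D)y}$. For $x\in L_1(\qt)$ the commutator is understood through its
matrix, as in \cite[Lemma~3.3]{Z}. By \cite[Proposition~3.6]{Z}, with both
sides allowed to be infinite,
\begin{equation}\label{eq:HS}
 \big\|[I_\theta^\epsilon,M_x]\big\|_2^2\approx
 \begin{cases}
 \sum_{n\ne0}|\widehat x(n)|^2,& s>\frac d2,\\
 \sum_{n\ne0}\log(1+|n|)|\widehat x(n)|^2,& s=\frac d2.
 \end{cases}
\end{equation}

Choose a smooth $a>0$ on $\mathbb R^d$ with $a(0)=1$ and $a(\xi)=|\xi|^{-s}$
for $|\xi|\geq1$. We work with
\[
 C_x=[a(D),M_x],\qquad C_x^*=-C_{x^*}.
\]
For $x\in H$, it differs from $[I_\theta^\epsilon,M_x]$ by an operator of rank
at most $2$ and norm at most $2\|x-\tau(x)\|_2$.

The map $\alpha_t=e^{\ri t\cdot D}$ is unitary on $H$, and
$\alpha_tM_y\alpha_{-t}=M_{\alpha_t(y)}$. Right multiplication by $U^\xi$ is a
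unitary $W_\xi$. It commutes with every $M_y$ and translates Fourier spectra
by $\xi$. For $j\geq0$, let $P_{\leq j}$ be the projection onto
\[
 H_j=\operatorname{span}\{U^n:|n|_\infty\leq2^j\},
\]
and let $P_{\leq j}=0$ for $j<0$. Put $P_j=P_{\leq j}-P_{\leq j-1}$ and
$Q_j=1-P_{\leq j-1}$. The symbol $\varphi_k$ of $S_k-S_{k-1}$ vanishes unless
$2^{k-1}<|\xi|_\infty<2^{k+1}$.

We use the standard transference, cf.\ \cite{CXY}. Let $e_{mn}$ be the matrix
units for the basis $(e^{\ri n\cdot t})$ of $L_2(\mathbb T^d)$, with
normalised measure. The map
\[
 X\longmapsto\sum_{m,n}X_{mn}\,U^m(U^n)^*\otimes e_{mn}
\]
is the conjugation of $\sum X_{mn}\,1\otimes e_{mn}$ by the unitary
$\sum_mU^m\otimes e_{mm}$. It is therefore a trace preserving embedding of
$\cB(H)$ into $\cM\bar\otimes\cB(L_2(\mathbb T^d))$. It sends $g(D)$ to the
Fourier multiplier $g$, and $M_y$ to multiplication by the function
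$t\mapsto\alpha_t(y)$.

Implicit constants depend on $d$, $\epsilon$, $\chi$ and fixed auxiliary
parameters, but never on $\theta$ or $x$.

\subsection{Ideals and determinants}
For an operator $X$ in a semifinite von Neumann algebra, put
\[
 \Phi(X)=\Tr\log(1+X^*X),\qquad
 \Psi(X)=\Tr\big(X^*X(1+X^*X)^{-1}\big).
\]
Fix $\lambda_0\geq0$ and set
\[
 \rho(X)=\sup_{\lambda>\lambda_0}\lambda^p\,\Phi(X/\lambda).
\]
Since $p<2$, we have $\rho(X)\approx\|X\|_{p,\infty}^p$ if $\lambda_0=0$, and
$\rho(X)\leq\lambda_0^{p-2}\|X\|_2^2$ if $\lambda_0>0$. No constant below
depends on $\lambda_0$. We write $\cG(x)$ for $G(x)^p$ with the supremum
restricted to $\lambda>\lambda_0$. Note that $\cG(x^*)=\cG(x)$.

Let $A\geq0$ and let $A$ and $bb^*$ have finite trace. Put
$Z=b^*(1+A)^{-1}b$. Multiplicativity of the Fuglede--Kadison determinant and
the resolvent identity give
\begin{equation}\label{eq:det}
 \Tr\log(1+A+bb^*)=\Tr\log(1+A)+\Tr\log(1+Z),\qquad
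 b^*(1+A+bb^*)^{-1}b=\frac Z{1+Z}.
\end{equation}
In particular, $\Tr\log(1+A)$ is subadditive in $A$. So is
$\Tr(A(1+A)^{-1})$, because inversion reverses order.

Next let $A\geq0$ act on a finite dimensional space
$\cK_0\oplus\dots\oplus\cK_J$, and let $\Lambda>0$. Define
$\zeta_j^\Lambda(A)\geq0$ on $\cK_j$ by
\[
 \langle\zeta_j^\Lambda(A)g,g\rangle
 =\min_{h\in\cK_{j+1}\oplus\dots\oplus\cK_J}
 \big\{\langle A(g+h),g+h\rangle+\Lambda\|h\|^2\big\}.
\]
The operators $\Lambda+\zeta_j^\Lambda(A)$ are the successive Schur
complements of $\Lambda+A$. Thus
\begin{equation}\label{eq:schur}
 \log\det(1+A/\Lambda)=\sum_j\log\det\big(1+\zeta_j^\Lambda(A)/\Lambda\big).
\end{equation}

\begin{lem}\label{lem:rho}
\begin{enumerate}[\rm(i)]
\item $\rho(X)=\rho(X^*)$ increases with $X^*X$, and
$\rho(cX)\leq\max\{c^p,c^2\}\rho(X)$ for $c>0$. Moreover,
$\rho(X)\approx\sup_{\lambda>\lambda_0}\lambda^p\Psi(X/\lambda)$.
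\item If $X$ is a row or a column with entries $X_k$, then
$\Phi(X)\leq\sum_k\Phi(X_k)=\Phi(\bigoplus_kX_k)$.
\item For $c_\nu\geq0$ we have
$\rho(\sum c_\nu X_\nu)\leq(1+\sum c_\nu)^2\sum c_\nu^{p/2}\rho(X_\nu)$.
\item If $X$ is block lower triangular, with finite dimensional blocks in its
domain, then $\sum_j\Phi(X_{jj})\leq\Phi(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from concavity of the logarithm and from
$\log(1+t)=\int_1^\infty\frac t{u+t}\frac{du}u$. Part (ii) is subadditivity.
For (iii), use $|\sum c_\nu X_\nu|^2\leq(\sum c_\nu)\sum c_\nu|X_\nu|^2$ with
(i) and (ii). For (iv), cf.\ \cite{Lin}, note that
$\zeta_j^1(X^*X)\geq X_{jj}^*X_{jj}$ and apply \eqref{eq:schur} to finite
sections.
\end{proof}

We use these properties freely in what follows.

\subsection{Estimates near the diagonal}
Call a family of functions $(\sigma_k)_{k\geq0}$ \emph{regular} if
$|\partial^\beta\sigma_k|\leq C_\beta2^{-k|\beta|}$ for all $\beta$. Suppose
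the matrix of $X_k$ is supported in $|m|_\infty,|n|_\infty\leq R2^k$, and that
$\sigma_k(m,n)$ is regular on the doubled cube. Cut $\sigma_k$ off smoothly
and expand it in a Fourier series of period $4R2^k$. This gives
\begin{equation}\label{eq:expand}
 \sigma_k\circ X_k=\sum_{\nu,\nu'\in\mathbb Z^d}c^k_{\nu\nu'}\,
 \alpha_{h_k\nu}X_k\alpha_{h_k\nu'},\qquad h_k=\frac\pi{2R2^k},
\end{equation}
where $c^k_{\nu\nu'}$ decays rapidly, uniformly in $k$. By
Lemma~\ref{lem:rho}(iii),
\begin{equation}\label{eq:mult}
 \rho\Big(\bigoplus_k\sigma_k\circ X_k\Big)
 \lesssim\rho\Big(\bigoplus_kX_k\Big).
\end{equation}
Put
\[
 B_{k,i}=2^{-k(1+s)}P_{\leq k}M_{D_ix}P_{\leq k},\qquad
 \cB(x)=\sum_{i=1}^d\rho\Big(\bigoplus_kB_{k,i}\Big).
\]

\begin{lem}\label{lem:near}
We have $\cB(x)\approx\cG(x)$. If $\kappa_k(m,n)$ is regular, is supported in
$|m|_\infty,|n|_\infty\leq R2^k$ and vanishes for $m=n$, then
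\[
 \rho\Big(\bigoplus_k2^{-ks}\kappa_k\circ M_x\Big)\lesssim\cG(x).
\]
\end{lem}

\begin{proof}
Hadamard's formula gives $\kappa_k=2^{-k}\sum_i(m-n)_i\sigma_{k,i}$ with
regular $\sigma_{k,i}$. Apply \eqref{eq:mult} to $B_{k+c,i}$, where
$2^c\geq R$. This proves the last estimate with $\cB(x)$ in place of $\cG(x)$.

Now let $y$ have spectrum in $|n|_\infty\leq2^{k+2}$. We claim that
\begin{equation}\label{eq:sample}
 \Phi(M_yP_{\leq k})\approx2^{kd}\,\tau\big(\log(1+|y|^2)\big).
\end{equation}
By Jensen's inequality in an eigenbasis of $P_{\leq k}M_{|y|^2}P_{\leq k}$,
the left side is at least $\Tr(P_{\leq k}M_{\log(1+|y|^2)}P_{\leq k})$. This
is the lower bound. For the upper bound, use transference. If $\phi$ is an
$H$-valued trigonometric polynomial of degree at most $2^k$ in each variable,
the integrals of $\|\phi(t)\|^2$ and $\|\alpha_t(y)\phi(t)\|^2$ equal their
averages over a uniform grid with $O(2^{kd})$ points. Hence
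$|M_yP_{\leq k}|^2$ is a compression of $\bigoplus_t\alpha_t(|y|^2)$, with $t$
in the grid. The claim follows.

In $B_{k,i}$ we may replace $x$ by $S_{k+1}x$, so \eqref{eq:sample} gives
$\cB\lesssim\cG$. Conversely, the first paragraph applies to
$\kappa_k=2^{-k}(m-n)_i\chi(2^{-k}(m-n))\chi(2^{-k}n)$. Together with
\eqref{eq:sample}, it gives $\cG\lesssim\cB$.
\end{proof}

\section{A model operator and the continued fraction}\label{sec:model}

Define $\cP_x:\bigoplus_{j\geq0}H_j\to\bigoplus_{k\geq0}H$ by
\[
 (\cP_x\psi)_k=x_k\sum_{j\leq k}2^{-js}\psi_j .
\]
The value $\rho(\cP_x)$, possibly infinite, is the supremum of its values on
the truncations to $j,k\leq K$. For $l\geq0$, keep only the columns
$j\equiv b$ and the rows $k\equiv b+l$, $k\geq l$, modulo $l+1$. The resulting
matrix is triangular, and its diagonal lies on the $l$-th subdiagonal of
$\cP_x$. Summing Lemma~\ref{lem:rho}(iv) over $b$, we get
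\begin{equation}\label{eq:sub}
 \rho\Big(\bigoplus_j2^{-js}M_{x_{j+l}}P_{\leq j}\Big)\leq(l+1)\rho(\cP_x).
\end{equation}

\begin{prop}\label{prop:model}
For $x\in L_1(\qt)$ we have $\|\cP_x\|_{p,\infty}\approx F(x)$.
\end{prop}

\begin{proof}
Take $\lambda_0=0$, fix $K$, and let $\cP$ be the truncation of $\cP_x$. We
use transference throughout. Put $f_k(t)=\alpha_t(x_k)$, and let $\mathbf f_j$
be multiplication by the column $(f_k1_{k\geq j})_{k\leq K}$. For positive
finite rank operators $e_j$ on $L_2(\mathbb T^d)$, consider the row
\[
 \cR(e)=\big(2^{-js}\mathbf f_je_j^{1/2}\big)_{j\leq K}.
\]
Then $\cP=\cR((P_{\leq j})_j)$. Let $\mathcal D_j$ be the partition of
$\mathbb T^d$ into dyadic cubes of side $2\pi2^{-j}$. Let $E_j^N$ be the
projection onto the functions that are polynomials of degree less than $N$ in
each variable on every cube of $\mathcal D_j$. Put $\cR_N=\cR((E_j^N)_j)$.
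In Steps 1 and 2 we take $\lambda=1$; other values follow on replacing $x$ by
$x/\lambda$.

\emph{Step 1: the determinant of $\cR_1$.}
Let $Z_j(t)=\alpha_{t_Q}(z_j)$ for $t\in Q\in\mathcal D_j$, where $t_Q$ is the
lower corner of $Q$. Then \eqref{eq:cf} says that
\begin{equation}\label{eq:tree}
 Z_j\ \text{ is the $\mathcal D_j$-conditional expectation of }\
 4^{-js}|f_j|^2+4^sZ_{j+1}(1+Z_{j+1})^{-1}.
\end{equation}
Let $b_j=2^{-js}\mathbf f_jE_j^1$. The $j$-th component of $b_j$ is
$2^{-js}f_jE_j^1$, and its later components form $2^sb_{j+1}E_j^1$. The
operator $\sum_{i>j}b_ib_i^*$ is supported on the components $k>j$. By
\eqref{eq:det}, \eqref{eq:tree} and backward induction,
\[
 b_j^*\Big(1+\sum_{i>j}b_ib_i^*\Big)^{-1}b_j=Z_jE_j^1 .
\]
Using \eqref{eq:det} again, we obtain
\begin{equation}\label{eq:exact}
 \Phi(\cR_1)=\sum_{j=0}^K2^{jd}\,\tau\big(\log(1+z_j)\big).
\end{equation}
It therefore suffices to show that $\rho(\cR_1)\approx\rho(\cP)$, uniformly in
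$K$.

\emph{Step 2: $\Psi(\cR_N)\lesssim N^{2d}\Phi(\cR_1)$.}
For $\phi=(\phi_j)$ with $\phi_j=E_j^N\phi_j$, put $h_{-1}=0$ and
\[
 h_k=(1+Z_k)^{-1}(2^sh_{k-1}+\phi_k),\qquad
 (X\phi)_k=Z_kh_k,\qquad (O\phi)_k=2^{-ks}f_kh_k .
\]
Since $Z_k$ is constant on the cubes of $\mathcal D_k$, we have
$(X\phi)_k=E_k^N(X\phi)_k$. Also $\phi_k-Z_kh_k=h_k-2^sh_{k-1}$, so a
telescoping sum gives
\begin{equation}\label{eq:factor}
 \cR_N(1-X)=O.
\end{equation}
Suppose the only nonzero entry of $\phi$ is a scalar function $\phi_j=e$. Then
$h_k=e\,\Theta_k$ for $k\geq j$, where
$\Theta_k=2^{(k-j)s}(1+Z_k)^{-1}\cdots(1+Z_j)^{-1}$. Put
$\mathcal I_k=\int\tau(\Theta_k^*Z_k(1+Z_k)\Theta_k)\,dt$, so that
$\mathcal I_{K+1}=0$. As $\Theta_k$ is $\mathcal D_k$-measurable,
\eqref{eq:tree} gives
\[
 \int\tau\big(\Theta_k^*(Z_k^2+4^{-ks}|f_k|^2)\Theta_k\big)\,dt
 =\mathcal I_k-\mathcal I_{k+1},\qquad
 \mathcal I_j=\tau\Big(\frac{z_j}{1+z_j}\Big).
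\]
The Legendre orthonormal basis of the range of $E_j^N$ satisfies
$\sum_e|e(t)|^2\leq N^{2d}2^{jd}$. Summing over $k$, $e$ and $j$, and using
\eqref{eq:exact}, we find
\[
 \|X\|_2^2+\|O\|_2^2\leq N^{2d}\Phi(\cR_1).
\]
Write $X=X_1+X_2$, where $\|X_2\|_\infty\leq\frac12$ and the support of $X_1$
has trace at most $4\|X\|_2^2$. By \eqref{eq:factor},
$\cR_N=(O+\cR_NX_1)(1-X_2)^{-1}$. Hence
$\Psi(\cR_N)\leq8\|O\|_2^2+4\|X\|_2^2$, as required.

\emph{Step 3: $\rho(\cP)\lesssim\rho(\cR_1)$.}
Put $E_j^0=0$. Taylor's formula in each variable, together with
$\|D_i^NP_{\leq j}\|_\infty\leq2^{jN}$, gives
$\|(1-E_j^N)P_{\leq j}\|_\infty\leq d(2\pi)^N/N!$. We have
\[
 \cP=\sum_{N\geq1}\cR_N\cdot\bigoplus_j(E_j^N-E_j^{N-1})P_{\leq j},
\]
and the second factors decay factorially. Now apply Step 2 and
Lemma~\ref{lem:rho}(i),(iii).

\emph{Step 4: $\rho(\cR_1)\lesssim\rho(\cP)$.}
For $Q\in\mathcal D_j$, let $\psi_Q$ be a translate and dilate of a fixed
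smooth bump, equal to $1$ on $Q$ and supported in $3Q$. For $j\leq1$ take
$\psi_Q=1$. Put
\[
 e_j=2^{jd}\sum_{Q\in\mathcal D_j}\langle\,\cdot\,,\psi_Q\rangle\psi_Q,\qquad
 \mathcal E_j(Y)=\sum_{Q\in\mathcal D_j}1_QY1_Q .
\]
Then $E_j^1\leq\mathcal E_j(e_j)$ and $e_j\leq3^d\mathcal E_j(e_j)$. Let
\[
 \beta_j=4^{-js}\mathbf f_je_j\mathbf f_j^*,\qquad
 \Gamma_j=\sum_{i\geq j}\beta_i,\qquad
 \widehat\Gamma_j=\sum_{i\geq j}\mathcal E_i(\beta_i).
\]
We have $\cR_1\cR_1^*\leq\widehat\Gamma_0$ and
$\Gamma_j\leq3^d\widehat\Gamma_j$. Moreover, $\widehat\Gamma_j$ commutes with
$1_Q$ for $Q\in\mathcal D_j$. Therefore
\begin{align*}
 \Psi(\cR_1)
 &\leq\sum_j\Tr\big(\mathcal E_j(\beta_j)(1+\widehat\Gamma_j)^{-1}\big)
 =\sum_j\Tr\big(\beta_j(1+\widehat\Gamma_j)^{-1}\big)\\
 &\leq3^d\sum_j\Tr\big(\beta_j(1+\Gamma_j)^{-1}\big)\leq3^d\,\Phi(\cR(e)),
\end{align*}
where the last step is \eqref{eq:det}. By scaling,
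$\rho(\cR_1)\lesssim\rho(\cR(e))$.

The bumps are smooth and have bounded overlap. So, for every $N$,
\[
 e_j\lesssim_N(1+4^{-j}|D|^2)^{-N}\lesssim_N\sum_{l\geq0}4^{-lN}P_{\leq j+l}.
\]
Thus $\rho(\cR(e))\lesssim_N\sum_l2^{-lNp}\rho(\cP_l)$, where
$\cP_l=\cR((P_{\leq j+l})_j)$. The blocks $(k,j)$ of $\cP_l$ with $k\geq j+l$
form $2^{ls}$ times a restriction of $\cP$. The other blocks lie on $l$
diagonals. On these, $P_{\leq j+l}$ is dominated by a sum of $O(2^{ld})$
conjugates of $P_{\leq k}$ by characters of $\mathbb T^d$, and characters
commute with $f_k$. By Lemma~\ref{lem:rho}(ii),(iv), each such diagonal has
$\rho\lesssim2^{l(d+2s)}\rho(\cP)$. Hence
$\rho(\cP_l)\lesssim2^{Cl}\rho(\cP)$ with $C=C(d,s)$. Taking $N$ large
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $x\in H$. On polynomials define the triangular parts
\[
 T_x=\sum_jQ_jC_xP_j,\qquad T_x'=\sum_jQ_{j+1}C_xP_j .
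\]
At the level of matrices, $C_x=T_x-(T'_{x^*})^*$. We dominate both parts by a
quadratic form that is unchanged by the unitaries $W_\xi$. This invariance
will be needed in Section~\ref{sec:tri}. Fix $N>2d/p$, let
$h_j=\pi2^{-j-5}$, and put
\[
 w_j=\sum_{\nu\in\mathbb Z^d}(1+|\nu|)^{-N}\alpha_{h_j\nu}
 \Big(4^{-j}\sum_{i=1}^d|D_iS_{j+2}x|^2
      +\sum_{l\geq0}2^{-ls}|x_{j+l}|^2\Big)\in L_1(\qt).
\]
For $\psi\in\bigoplus_jH_j$, set
$\cQ_x\psi=\big(\cP_x\psi,\,(2^{-js}w_j^{1/2}\psi_j)_j\big)$.

\begin{lem}\label{lem:form}
We have $\rho(\cQ_x)\lesssim\rho(\cP_x)+\cG(x)$. If $g$ is a polynomial and
$\psi_j=2^{js}a(D)P_jg$, then $\|\psi_j\|\approx\|P_jg\|$ and
\begin{equation}\label{eq:form}
 \|T_xg\|+\|T_x'g\|\lesssim\|\cQ_x\psi\|.
\end{equation}
\end{lem}

\begin{proof}
Regard $\bigoplus_j2^{-js}M_{w_j^{1/2}}P_{\leq j}$ as a column indexed by the
terms in the definition of $w_j$. Conjugation by $\alpha_{h_j\nu}$ does not
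change singular values. Lemma~\ref{lem:near} and \eqref{eq:sub} therefore
bound its $\rho$ by a constant times
\[
 \sum_\nu(1+|\nu|)^{-\frac{Np}2}
 \Big(\cG(x)+\sum_{l\geq0}2^{-\frac{lsp}2}(l+1)\rho(\cP_x)\Big).
\]
This proves the first assertion.

Put $g_j=P_jg$ and $\phi_j=a(D)g_j=2^{-js}\psi_j$. If $k\geq j+3$, then
$x_kg_j$ has spectrum in $2^{k-2}<|m|_\infty<2^{k+2}$, so it lies in the range
of $Q_{j+1}$. Hence
\[
 T_xg=\sum_jQ_jC_{S_{j+2}x}\,g_j+\sum_ka(D)\Big(x_k\sum_{j\leq k-3}g_j\Big)
      -\sum_kx_k\sum_{j\leq k-3}\phi_j .
\]
The same formula holds for $T_x'$, with $Q_{j+1}$ in the first sum. In each of
the three sums the spectra of the terms have bounded overlap, so we may add
the squares of their norms.

On the frequencies of $Q_jP_{\leq j+4}$, the functions $2^{js}a$ and
$2^{-js}/a$ agree with regular families. For such $m$ and $n$ we thus have
$\frac{a(m)-a(n)}{a(n)}=2^{-j}\sum_i(m-n)_i\sigma_{j,i}(m,n)$ with regular
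$\sigma_{j,i}$. By \eqref{eq:expand} with $R=16$ and the Cauchy--Schwarz
inequality,
\[
 \|Q_jC_{S_{j+2}x}\,g_j\|^2\lesssim
 4^{-j}\sum_{i,\nu}(1+|\nu|)^{-N}\|\alpha_{h_j\nu}(D_iS_{j+2}x)\phi_j\|^2
 \leq\|w_j^{1/2}\phi_j\|^2 .
\]
The same expansion gives $2^{-js}g_j=\sum_\nu c^j_\nu\alpha_{h_j\nu}\phi_j$
with rapidly decaying coefficients. So the square of the norm of the second
sum is at most a constant times
\[
 \sum_k\Big(\sum_{j\leq k}2^{(j-k)s}\|x_k2^{-js}g_j\|\Big)^2
 \lesssim\sum_{j\leq k}2^{(j-k)s}\|x_k2^{-js}g_j\|^2
 \lesssim\sum_j\|w_j^{1/2}\phi_j\|^2 .
\]
For the third sum we get
$\|\cP_x\psi\|^2+\sum_j\sum_{l=0}^2\|x_{j+l}\phi_j\|^2\lesssim\|\cQ_x\psi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $\lambda_0=0$. Apply $\cP_x$ to $\psi=(1,0,0,\dots)$. By
Proposition~\ref{prop:model}, $x\in H$ and $\|x-\tau(x)\|_2\lesssim F(x)$. The
same proposition and Lemma~\ref{lem:form} give
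\[
 \|T_x\|_{p,\infty}\lesssim F(x)+G(x),\qquad
 \|T'_{x^*}\|_{p,\infty}\lesssim F(x^*)+G(x).
\]
This bounds $C_x$. The difference $C_x-[I_\theta^\epsilon,M_x]$ has quasi-norm
$\lesssim\|x-\tau(x)\|_2$.
\end{proof}

\section{Triangular truncation}\label{sec:tri}

\subsection{A determinant inequality}
Let $\cK=\cK_0\oplus\dots\oplus\cK_J$ be finite dimensional and let $L\geq1$.
For $A\geq0$ on $\cK$, put
\[
 \Sigma_L(A)=\sum_j\log\det\big(1+\zeta_j^{L^2}(A)/L\big).
\]
This quantity increases with $A$, and $\Sigma_L(2A)\leq2\Sigma_L(A)$. The
function $L\log(1+t/L^2)-\log(1+t/L)$ is increasing on $[0,\infty)$. Take its
trace at $\zeta_j^{L^2}(A)\leq\zeta_j^{L^2}(A+B)$ and sum over $j$. By
\eqref{eq:schur} and subadditivity,
\begin{equation}\label{eq:pert}
 \Sigma_L(A+B)\leq\Sigma_L(A)+L\log\det(1+B/L^2),\qquad B\geq0.
\end{equation}

\begin{lem}\label{lem:matrix}
Let $C$ be an operator on $\cK$. Let $T$ be its block lower triangular part,
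including the diagonal, and let $T'$ be the strictly lower triangular part of
$C^*$. Then, with an absolute constant,
\[
 \Phi(T)\lesssim\Sigma_L(T^*T)+\Sigma_L(T'^*T')+L\,\Phi(C),\qquad L\geq1.
\]
\end{lem}

\begin{proof}
Write $C=C_1+C_2$, where $C_1$ carries the singular values larger than $1$.
Let $n$ be its rank and write $C_1=UV^*$, with $U:\mathbb C^n\to\cK$
isometric. Then
\begin{equation}\label{eq:split}
 n+\|C_2\|_2^2+\log\det(1+V^*V)\leq3\,\Phi(C).
\end{equation}
Let $T_1,T_1'$ and $T_2,T_2'$ be the triangular parts associated with $C_1$
and $C_2$. Note that $\|T_2\|_2^2+\|T_2'\|_2^2=\|C_2\|_2^2$. Let $u_j$ and
$v_j$ be the restrictions of $U^*$ and $V^*$ to $\cK_j$. The blocks of $T_1$
are $u_k^*v_j$, $k\geq j$, and those of $T_1'$ are $v_k^*u_j$, $k>j$.

Given $\Lambda>0$ and a positive definite $n\times n$ matrix $Y_{J+1}$, define
\begin{equation}\label{eq:ric}
 Y_j^+=Y_{j+1}+u_ju_j^*,\qquad Y_j^{-1}=(Y_j^+)^{-1}+v_jv_j^*/\Lambda .
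\end{equation}
For $g\in\cK_j$ and $h\in\bigoplus_{i>j}\cK_i$, the $k$-th component of
$T_1(g+h)$ is $u_k^*\sigma_k$ for $k\geq j$, where
$\sigma_k=v_jg+\sum_{j<i\leq k}v_ih_i$. Also $\sigma_J=V^*(g+h)$. We minimise
over $h_J,h_{J-1},\dots$ in turn, using
\[
 \min_h\big\{\langle Y(\sigma+vh),\sigma+vh\rangle+\Lambda\|h\|^2\big\}
 =\big\langle(Y^{-1}+vv^*/\Lambda)^{-1}\sigma,\sigma\big\rangle .
\]
The result is
\begin{equation}\label{eq:in1}
 \zeta_j^\Lambda\big(T_1^*T_1+VY_{J+1}V^*\big)=v_j^*Y_j^+v_j .
\end{equation}
The same minimisation for $T_1'^*T_1'+UY'_{J+1}U^*$ gives $u_j^*Y'_{j+1}u_j$,
where
\[
 Y_j'=v_jv_j^*+\big((Y'_{j+1})^{-1}+u_ju_j^*/\Lambda\big)^{-1}.
\]
By \eqref{eq:ric}, this recursion is solved by $Y_j'=\Lambda Y_j^{-1}$. So one
sequence governs both triangular parts:
\begin{equation}\label{eq:in2}
 \zeta_j^\Lambda\big(T_1'^*T_1'+\Lambda UY_{J+1}^{-1}U^*\big)
 =\Lambda u_j^*Y_{j+1}^{-1}u_j .
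\end{equation}

Let $Y$ solve \eqref{eq:ric} with $\Lambda=L^2$ and $Y_{J+1}=1$, and put
$Z=Y/L$. By \eqref{eq:in1} and \eqref{eq:in2},
\begin{align*}
 \Sigma&:=\sum_j\log\det(1+v_j^*Z_j^+v_j)=\Sigma_L(T_1^*T_1+VV^*),\\
 \Sigma'&:=\sum_j\log\det(1+u_j^*Z_{j+1}^{-1}u_j)
 =\Sigma_L(T_1'^*T_1'+L^2UU^*).
\end{align*}
Let $\widehat Y$ solve \eqref{eq:ric} with $\Lambda=1$ and
$\widehat Y_{J+1}=1/L$. By \eqref{eq:schur} and \eqref{eq:in1},
\[
 \Phi(T_1)\leq\sum_j\log\det(1+v_j^*\widehat Y_j^+v_j)
 =\sum_j\delta_j,\qquad
 \delta_j=\log\det\widehat Y_j^+-\log\det\widehat Y_j .
\]

We follow $\log\det(\widehat Y+Z)$ through the two halves of \eqref{eq:ric}.
The first half adds $(1+L^{-1})u_ju_j^*$ to $\widehat Y+Z$. Hence
\[
 \log\det(\widehat Y_j^++Z_j^+)-\log\det(\widehat Y_{j+1}+Z_{j+1})
 \leq2\log\det(1+u_j^*Z_{j+1}^{-1}u_j).
\]
The second half adds $(1+L^{-1})v_jv_j^*$ to $\widehat Y^{-1}+Z^{-1}$. Since
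$\widehat Y+Z=\widehat Y(\widehat Y^{-1}+Z^{-1})Z$ and $Z_j\leq Z_j^+$,
\[
 \log\det(\widehat Y_j+Z_j)-\log\det(\widehat Y_j^++Z_j^+)
 \leq2\log\det(1+v_j^*Z_j^+v_j)-\delta_j .
\]
Sum over $j$ and use $Y_0^{-1}\leq1+V^*V$. We obtain
\begin{align*}
 \Phi(T_1)&\leq2\Sigma+2\Sigma'+n\log(2/L)-\log\det Z_0\\
 &\leq2\Sigma+2\Sigma'+n\log2+\log\det(1+V^*V).
\end{align*}
Finally, $T_1^*T_1\leq2T^*T+2T_2^*T_2$, and likewise for $T_1'$. So
\eqref{eq:pert} and \eqref{eq:split} give
\[
 \Sigma+\Sigma'\lesssim\Sigma_L(T^*T)+\Sigma_L(T'^*T')+L\,\Phi(C).
\]
As $\Phi(T)\leq2\Phi(T_1)+2\|T_2\|_2^2$, the lemma follows.
\end{proof}

\subsection{Application to commutators}
We now take $\cK_j=P_jH$ for $0\leq j\leq J$. The idea of the next lemma is
that the $j$-th frequency block is covered by $O(2^{qd})$ translates of a cube
in the $(j-q)$-th block, and on that cube $a$ is larger by a factor of about
$2^{qs}$.

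\begin{lem}\label{lem:gain}
Let $x\in H$, let $q\geq1$ be an integer, and put $L=4^{qs}$. If $X$ is the
compression of $T_x$ or of $T_x'$ to $H_J$, then, uniformly in $q$ and $J$,
\[
 \Sigma_L(X^*X)\lesssim q\,\Phi(C_x)+\Phi(\cQ_x/\sqrt L)
 +q\,2^{qd}\,\Phi(\cQ_x/L).
\]
\end{lem}

\begin{proof}
Write $\zeta_j=\zeta_j^{L^2}(X^*X)$. Since $\zeta_j\leq|C_xP_j|^2$, the
indices $j<q+3$ contribute at most $(q+3)\Phi(C_x)$.

For $3\leq i\leq J$, let $H_i^\circ\subset H_i$ be spanned by the $U^n$ with
$n$ in the cube
\[
 \mathcal C_i=\{n:|n-(3\cdot2^{i-2},0,\dots,0)|_\infty\leq2^{i-3}\}.
\]
Restrict $\cQ_x$ to the direct sum of the $H_i^\circ$ with $i$ in one residue
class modulo $q+5$. Let $\eta_i$, acting on $H_i^\circ$, be the operators
$\zeta^{L^2}$ of the restricted form $\cQ_x^*\cQ_x$. Applying \eqref{eq:schur}
to each class gives
\begin{equation}\label{eq:eta}
 \sum_i\log\det(1+\eta_i/L^2)\leq(q+5)\,\Phi(\cQ_x/L).
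\end{equation}

Fix $j\geq q+3$. For $g\in P_jH$ put
\[
 \langle\zeta_j'g,g\rangle=\min_{g'\in Q_{j+1}H_J}
 \Big\{\|\cP_x\psi\|^2+\sum_{l>j}4^{-ls}\|w_l^{1/2}\psi_l\|^2
 +L^2\|g'\|^2\Big\},
\]
where $\psi_l=2^{ls}a(D)P_l(g+g')$. By \eqref{eq:form},
\[
 \zeta_j\lesssim\zeta_j'+|M_{w_j^{1/2}}a(D)P_j|^2 .
\]
Summed over $j$, the second term contributes $\lesssim\Phi(\cQ_x/\sqrt L)$ to
$\Sigma_L(X^*X)$.

To estimate $\zeta_j'$, put $i=j-q$. Partition the frequencies of $P_j$ into
$O(2^{qd})$ sets $\Omega$, each contained in a translate $\xi+\mathcal C_i$
with $|\xi|_\infty\leq2^{j+1}$. Let $g$ have spectrum in $\Omega$, and put
\[
 \psi^0=2^{is}W_\xi^*a(D)g\in H_i^\circ .
\]
The map $g\mapsto\psi^0$ has norm $\lesssim2^{-qs}=L^{-1/2}$. Let $h=(h_l)$ be
the minimiser in the definition of $\langle\eta_i\psi^0,\psi^0\rangle$. Only
indices $l\geq j+5$ occur in $h$, and for these $\xi+\mathcal C_l$ consists of
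frequencies of $P_l$. We may therefore choose
\[
 g'=\sum_l2^{-ls}a(D)^{-1}W_\xi h_l,\qquad\|g'\|\approx\|h\| .
\]
With this choice $2^{-js}\psi_j=2^{-is}W_\xi\psi^0$, and $\psi_l=W_\xi h_l$
for $l>j$. Since $W_\xi$ commutes with left multiplications,
$(\cP_x\psi)_k=W_\xi(\cP_x(\psi^0+h))_k$ for $k\geq j$, and
$\|w_l^{1/2}\psi_l\|=\|w_l^{1/2}h_l\|$ for $l>j$. Also $(\cP_x\psi)_k=0$ for
$k<j$. It follows that
\[
 \langle\zeta_j'g,g\rangle\lesssim\langle\eta_i\psi^0,\psi^0\rangle .
\]
Thus the compression of $\zeta_j'/L$ to the frequencies in $\Omega$ is
dominated by a constant times $R^*\eta_iR/L^2$, with $R$ a contraction. By
Lemma~\ref{lem:rho}(ii),
\[
 \log\det(1+\zeta_j'/L)\lesssim2^{qd}\log\det(1+\eta_{j-q}/L^2).
\]
Sum over $j$ and apply \eqref{eq:eta}.
\end{proof}

Put $\cN(x)=\cG(x)+\rho(\cP_x)+\rho(\cP_{x^*})$.

\begin{prop}\label{prop:tri}
Suppose $s>1$. For every $\delta>0$ there is a constant $c_\delta$ such that
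\[
 \rho(T_x)\leq c_\delta\,\rho(C_x)+\delta\,\cN(x),\qquad x\in H.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:matrix}, with $L=4^{qs}$, to the compression of
$C_x/\lambda$ to $H_J$. Its triangular parts are the compressions of
$T_x/\lambda$ and $-T'_{x^*}/\lambda$. Use Lemma~\ref{lem:gain} for
$x/\lambda$ and $x^*/\lambda$, and let $J\to\infty$. Multiply by $\lambda^p$
and take the supremum over $\lambda>\lambda_0$. By Lemma~\ref{lem:form},
\[
 \rho(T_x)\lesssim(L+q)\rho(C_x)
 +\big(L^{-\frac p2}+q\,2^{qd}L^{-p}\big)\cN(x).
\]
Since $2^{qd}L^{-p}=2^{-qd\frac{s-1}{s+1}}$, the last coefficient tends to
zero as $q\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

It remains to recover $\cG(x)$ and $\rho(\cP_x)$ from $T_x$. In the next two
lemmas we assume that $x\in H$ and $\cN(x)<\infty$. The implicit constants do
not depend on the parameter $c$ unless this is indicated.

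\begin{lem}\label{lem:G}
$\cG(x)\lesssim\rho(T_x)$.
\end{lem}

\begin{proof}
Fix an integer $c\geq4$ and a coordinate $i$. For $k\geq0$, let $\xi$ be
$3\cdot2^{k+c-2}$ times the $i$-th unit vector. Then
$W_\xi H_k\subset P_{k+c}H$, so
\[
 X_{k,i}=P_{\leq k}W_\xi^*C_xW_\xi P_{\leq k}
\]
is a compression of a diagonal block of $T_x$. By Lemma~\ref{lem:rho}(iv),
$\rho(\bigoplus_kX_{k,i})\leq\rho(T_x)$. The matrix of $X_{k,i}$ is
$(a(m+\xi)-a(n+\xi))(M_x)_{mn}$. For $|m|_\infty,|n|_\infty\leq2^{k+1}$,
\[
 a(m+\xi)-a(n+\xi)
 =-s|\xi|^{-s-1}\sum_{l=1}^d(m-n)_l\big(\delta_{il}+2^{-c}\sigma_{k,l}(m,n)\big),
\]
where the $\sigma_{k,l}$ are regular, uniformly in $c$. This follows by
writing the left side as an integral of $\nabla a$ and comparing with
$\nabla a(\xi)$. Consequently
\[
 B_{k,i}=-s^{-1}(3\cdot2^{c-2})^{1+s}X_{k,i}
 -2^{-c}\sum_l\sigma_{k,l}\circ B_{k,l}.
\]
By \eqref{eq:mult}, $\cB(x)\leq C_c\,\rho(T_x)+C2^{-cp}\cB(x)$. As
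$\cB(x)\approx\cG(x)$ is finite, we conclude by taking $c$ large.
\end{proof}

\begin{lem}\label{lem:P}
$\rho(\cP_x)\lesssim\rho(T_x)$.
\end{lem}

\begin{proof}
Fix $c\geq5$ and consider the column
$\cP^c=(M_{x_k}P_{\leq k-c}\,a(D))_{k\geq c}$. For $\psi\in\bigoplus H_j$, put
$g=a(D)^{-1}\sum_j2^{-js}\psi_j$. Then
\[
 (\cP_x\psi)_k=x_kP_{\leq k-c}\,a(D)g+2^{-ks}x_kP_{\leq k}\psi_k',
\]
where
\[
 \psi_k'=2^{ks}(P_{\leq k}-P_{\leq k-c})a(D)g-\sum_{j>k}2^{(k-j)s}\psi_j .
\]
Young's inequality for sequences gives $\|g\|\lesssim\|\psi\|$ and
$\|\psi'\|\leq C_c\|\psi\|$. Apply Lemma~\ref{lem:near} with
$\kappa_k=\varphi_k(m-n)\chi(2^{-k}n)$. We get
\begin{equation}\label{eq:Pc}
 \rho(\cP_x)\lesssim\rho(\cP^c)+C_c\,\cG(x).
\end{equation}

For $k\geq c$, we have $\varphi_k(D)Q_j=\varphi_k(D)$ if $j\leq k$, and
$\varphi_k(D)Q_j=0$ if $j\geq k+2$. Hence
\begin{align*}
 M_{x_k}P_{\leq k-c}\,a(D)={}&-\varphi_k(D)T_x
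 +\sum_{k-c<j\leq k+1}Q_j\varphi_k(D)C_xP_j
 +\varphi_k(D)a(D)M_xP_{\leq k-c}\\
 &+\big(M_{x_k}-\varphi_k(D)M_x\big)P_{\leq k-c}\,a(D).
\end{align*}
We estimate the four resulting columns. The first has
$\rho\lesssim\rho(T_x)$, because $\sum_k\varphi_k^2$ is bounded. The second
and third have $\rho\leq C_c\,\cG(x)$. This is Lemma~\ref{lem:near}, applied
for each fixed $j-k$ with the kernels
\[
 2^{ks}\varphi_k(m)\big(a(m)-a(n)\big)\big(\chi(2^{-j}n)-\chi(2^{2-j}n)\big),
 \qquad 2^{ks}\varphi_k(m)a(m)\chi(2^{c-k}n).
\]

In the fourth, write $P_{\leq k-c}=\sum_{l\geq c}P_{k-l}$, and fix $l$. Put
$j=k-l$. The corresponding block has the matrix
\[
 \big(\varphi_k(m-n)-\varphi_k(m)\big)a(n)(M_xP_j)_{mn}.
\]
It vanishes unless $2^{k-2}<|m-n|_\infty<2^{k+2}$. So we may replace $x$ by
$\widetilde x_k=\sum_{|e|\leq2}x_{k+e}$. Moreover,
$\varphi_k(m-n)-\varphi_k(m)=2^{-k}\sum_in_i\sigma_{k,i}(m,n)$ with regular
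$\sigma_{k,i}$. The block therefore equals
\[
 2^{-l}\sum_i\Big(\sigma_{k,i}\circ\big(2^{-js}M_{\widetilde x_k}P_j\big)\Big)
 \cdot2^{j(s-1)}D_ia(D)P_j,
\]
and the last factor is uniformly bounded. By \eqref{eq:mult}, \eqref{eq:sub}
and Lemma~\ref{lem:rho}(ii),(iii), the fourth column has
$\rho\lesssim\sum_{l\geq c}l\,2^{-lp/2}\rho(\cP_x)$.

Insert these bounds into \eqref{eq:Pc}. For large $c$ the last one is absorbed
by the left side, and Lemma~\ref{lem:G} controls $\cG(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The hypotheses on $(d,\epsilon)$ imply $s>1$. Since $p<2$, the commutator is
Hilbert--Schmidt. By \eqref{eq:HS}, $x\in H$ and
$\|C_x\|_{p,\infty}\lesssim\|[I_\theta^\epsilon,M_x]\|_{p,\infty}$.

Let $\lambda_0>0$. We first check that $\cN(x)<\infty$. We have
\[
 \|\cP_x\|_2^2\approx\sum_k\|x_k\|_2^2\sum_{j\leq k}2^{j(d-2s)},
\]
which is finite by \eqref{eq:HS}. The same holds for $x^*$. Since $2s\geq d$,
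\[
 \sum_k\|B_{k,i}\|_2^2
 \lesssim\sum_k2^{k(d-2s)}4^{-k}\|D_iS_{k+1}x\|_2^2\lesssim\|x\|_2^2 .
\]
So all the operators entering $\cN(x)$ are Hilbert--Schmidt, and $\cN(x)$ is
finite.

Apply Lemmas~\ref{lem:G} and~\ref{lem:P} and Proposition~\ref{prop:tri} to $x$
and to $x^*$. This gives
\[
 \cN(x)\lesssim\rho(T_x)+\rho(T_{x^*})
 \leq2c_\delta\,\rho(C_x)+2\delta\,\cN(x).
\]
For small $\delta$ we conclude that $\cN(x)\lesssim\|C_x\|_{p,\infty}^p$, with
a constant independent of $\lambda_0$. Let $\lambda_0\downarrow0$ and use
Proposition~\ref{prop:model}.
\end{proof}

\section{Sobolev conditions and spectral asymptotics}\label{sec:weyl}

In this section $\lambda_0=0$. Note that $G(x)^p$ is equivalent to
\begin{equation}\label{eq:Gweak}
 \sup_{\lambda>0}\lambda^p\sum_{i,k}2^{kd}\,
 \tau\big(1_{(\lambda,\infty)}(2^{-k(1+s)}|D_iS_kx|)\big),
\end{equation}
and that the $S_k$ are uniformly bounded on $L_r(\qt)$ for $1\leq r\leq\infty$.

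\subsection{Proof of Theorem \ref{thm:weyl}}
We need the following Cwikel estimate \cite[Theorem~3.1]{MSX}:
\begin{equation}\label{eq:cwikel}
 \|M_yg(D)\|_{q,\infty}\lesssim
 \|y\|_q\|g\|_{\ell_{q,\infty}(\mathbb Z^d)},\qquad2<q<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Decreasing $r$ if necessary, we may assume $r<2$. Define $q$ by
$\frac1q=\frac1r-\frac12$. The hypotheses give $r>\max\{1,p\}$, $q\geq d$ and
$q>2$. Because $r>p$,
\begin{equation}\label{eq:count}
 \sum_{j\geq0}2^{jd}\min\big\{1,(2^{-j(1+s)}/\lambda)^r\big\}
 \lesssim\lambda^{-p}.
\end{equation}
Let $x$ be a polynomial with $\|x\|_{\dot W^1_r}=1$. Chebyshev's inequality,
\eqref{eq:Gweak} and \eqref{eq:count} give $G(x)\lesssim1$. By
Lemma~\ref{lem:near}, this also controls the three diagonals $k=j,j+1,j+2$ of
$\cP_x$. The rest of $\cP_x$ is the row with entries
$\pi_j=2^{-js}(M_{x_k}P_{\leq j})_{k\geq j+3}$.

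For $k\geq j+3$ we have
$M_{x_k}P_{\leq j}=\sum_i\sigma_{k,i}\circ(M_{D_ix}P_{\leq j})$, where
\[
 \sigma_{k,i}(m,n)=\varphi_k(m-n)\frac{(m-n)_i}{|m-n|^2}\,\chi(2^{-j}n).
\]
Expand $\sigma_{k,i}$ in a Fourier series in $n$ alone, with period
$2^{j+3}$. Its $\nu$-th coefficient is a function of $m$, supported in
$2^{k-2}\leq|m|_\infty\leq2^{k+2}$ and bounded by $C_N2^{-k}(1+|\nu|)^{-N}$
for every $N$. Hence
\[
 \|\pi_j\|_{r,\infty}\lesssim
 2^{-js}\sum_i\|Q_{j+1}I_\theta^{-1}M_{D_ix}P_{\leq j}\|_{r,\infty}.
\]
Factor $D_ix=y_1y_2$ with $\|y_1\|_q\|y_2\|_2=\|D_ix\|_r$. As $q\geq d$,
\eqref{eq:cwikel} gives
\[
 \|Q_{j+1}I_\theta^{-1}M_{y_1}\|_{q,\infty}
 \lesssim2^{-j+\frac{jd}q}\|y_1\|_q,\qquad\text{while}\qquad
 \|M_{y_2}P_{\leq j}\|_2\lesssim2^{\frac{jd}2}\|y_2\|_2 .
\]
By H\"older's inequality,
$\|\pi_j\|_{r,\infty}\lesssim2^{-j(1+s)}2^{\frac{jd}r}$. Since $\pi_j$ has
rank $O(2^{jd})$, \eqref{eq:count} yields
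$\|\bigoplus_j\pi_j\|_{p,\infty}\lesssim1$. So $F(x)\lesssim1$ by
Lemma~\ref{lem:rho}(ii) and Proposition~\ref{prop:model}, and similarly for
$x^*$. Theorem~\ref{thm:upper} gives the norm estimate for polynomials. It
extends to $\dot W^1_r$ by density, since matrix entries pass to the limit.

Formula \eqref{eq:weyl} holds for all smooth $x$ and all $\epsilon<1$, by
\cite[Theorem~7.3]{Z}. Its right side is continuous on $\dot W^1_r$, because
$r\geq p$. By a lemma of Birman and Solomyak, recalled in
\cite[Lemma~7.2]{Z}, the operators for which
$\lim_{t\to\infty}t^{1/p}\mu(t,\cdot)$ exists form a closed subset of
$\cL_{p,\infty}$, on which the limit is continuous. So \eqref{eq:weyl} follows
by approximation.
\end{proof}

\subsection{Simpler forms of the criterion}
Put
\[
 v_j=4^{-js}\sum_{k\geq j}A_j(|x_k|^2),\qquad
 F_0(x)^p=\sup_{\lambda>0}\lambda^p\sum_{j\geq0}2^{jd}\,
 \tau\big(1_{(\lambda^2,\infty)}(v_j)\big),
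\]
where $F_0(x)$ is understood as the supremum over $K$ of its values with $k$
restricted to $k\leq K$.

\begin{prop}\label{prop:simple}
\begin{enumerate}[\rm(i)]
\item If $p>1$, then $G(x)\lesssim\|x\|_{\dot W_p^1}$.
\item We always have $F(x)\lesssim F_0(x)$. If $\theta=0$ and $s>\frac d2$,
then $F(x)\approx F_0(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $y=D_ix$. For each $k$, split $y$ by the spectral projection of $|y|$
at height $c\lambda2^{k(1+s)}$. If $c$ is small, the bounded part of
$2^{-k(1+s)}S_ky$ has norm at most $\lambda/2$. Chebyshev's inequality for the
other part bounds the sum over $k$ in \eqref{eq:Gweak} by a constant times
\[
 \lambda^{-1}\sum_k2^{k(d-1-s)}\,
 \tau\big(|y|\,1_{(c\lambda2^{k(1+s)},\infty)}(|y|)\big)
 \lesssim\lambda^{-p}\|y\|_p^p .
\]
Here we used $d-1-s>0$.

(ii) Fix $K$ and restrict the sums defining $v_j$ to $k\leq K$. Since
$A_j=A_j'A_{j+1}$,
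\[
 v_j=4^{-js}A_j(|x_j|^2)+4^sA_j'(v_{j+1}).
\]
Comparing with \eqref{eq:cf} gives $z_j\leq v_j/\lambda^2$, and hence
$F\lesssim F_0$.

Now let $\theta=0$ and $\kappa=4^s2^{-d}>1$. All the elements involved are
functions on $\mathbb T^d$. We have $v_{j+1}(t')\leq v_j(t)/\kappa$ at each of
the $2^d$ points $t'$ that enter $A_j'$ at $t$. Backward induction on $j$
shows that, for all $l\geq0$,
\[
 v_j(t)\leq\kappa^{1-l}\lambda^2\quad\Longrightarrow\quad
 z_j(t)\geq c_l\,v_j(t)/\lambda^2,\qquad
 c_l=\prod_{i\geq l}(1+\kappa^{-i})^{-1}.
\]
Indeed, at the points $t'$ we have $z_{j+1}\leq\kappa^{-l}$, so the
denominator in \eqref{eq:cf} costs at most a factor $1+\kappa^{-l}$. Thus
$z_j\geq c_0>0$ on $\{\lambda^2<v_j\leq\kappa\lambda^2\}$, and
\[
 \sum_j2^{jd}\,\big|\{\lambda^2<v_j\leq\kappa\lambda^2\}\big|
 \lesssim\lambda^{-p}F(x)^p .
\]
Replace $\lambda$ by $\kappa^{n/2}\lambda$ and sum over $n\geq0$.
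\end{proof}

\begin{example}\label{ex}
Let $\theta=0$, $d\geq3$ and $1-d<\epsilon<-\frac d2$.
\begin{enumerate}[\rm(a)]
\item There is $x\in L_2\cap\dot W^1_p$ with
$[I_0^\epsilon,M_x]\notin\cL_{p,\infty}$.
\item There is $x\in\dot W_p^1$ with $[I_0^\epsilon,M_x]\in\cL_{p,\infty}$ for
which \eqref{eq:weyl} fails.
\end{enumerate}
\end{example}

\begin{proof}
Fix a nonzero $\phi\in C_c^\infty((-1,1)^d)$. Let $y_N$ be the
$2\pi$-periodisation of $N^{d/2}\phi(Nt)$. For $R\in\mathbb N$, put
$x_{R,N}(t)=R^{-1}y_N(Rt)$ and $X_{R,N}=[I_0^\epsilon,M_{x_{R,N}}]$. Then
\[
 \|x_{R,N}\|_2\approx R^{-1},\qquad
 \|x_{R,N}\|_{\dot W^1_{r_0}}\approx1,\qquad
 \|x_{R,N}\|_{\dot W^1_p}\approx N^{\frac d2-s}.
\]
For $\xi\in[R,2R)^d\cap\mathbb Z^d$, the vectors $X_{R,N}e^{\ri\xi\cdot t}$
have spectra in distinct cosets of $R\mathbb Z^d$, so they are orthogonal. For
large $N$, at least half of $\|y_N\|_2^2$ comes from frequencies
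$|n|\geq10\sqrt d$. Each of these vectors then has norm $\gtrsim R^{-1-s}$.
Hence
\begin{equation}\label{eq:ex}
 \mu(R^d-1,X_{R,N})\gtrsim R^{-\frac dp}.
\end{equation}
So $\|X_{R,N}\|_{p,\infty}\gtrsim1$, although $x_{R,N}\to0$ in
$L_2\cap\dot W^1_p$ as $R,N\to\infty$. The closed graph theorem gives (a).

For (b), note that $\|X_{R,N}\|_\infty\lesssim R^{-1}$ by \eqref{eq:HS}. By
Theorem~\ref{thm:weyl}, $\|X_{R,N}\|_{p,\infty}\lesssim1$. By
\eqref{eq:weyl}, removing sufficiently many of the largest singular values of
$X_{R,N}$ leaves an operator of quasi-norm $\lesssim N^{\frac d2-s}$. Choose
large $N_i$ with $N_i^{\frac d2-s}\leq2^{-i}$. We can then choose $R_i$ and
$n_i\geq R_i^d$ inductively so that $X_i=X_{R_i,N_i}$ satisfies
\[
 R_i^d\geq8n_{i-1},\qquad\|X_i\|_\infty\leq2^{-i}n_{i-1}^{-1/p},\qquad
 X_i=X_i'+X_i'',\qquad\|X_i''\|_{p,\infty}\lesssim2^{-i},
\]
where $X_i'$ carries the first $n_i$ singular values of $X_i$.

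Let $x=\sum_{i\geq i_0}x_{R_i,N_i}$ and
$X=[I_0^\epsilon,M_x]=\sum_{i\geq i_0}X_i$. For $4n_{i-1}\leq k<4n_i$, the
operator $\sum_{l<i}X_l'$ has rank at most $k/2$. So
\[
 \mu\Big(k,\sum_lX_l'\Big)\leq\mu(k/2,X_i)+2^{-i}n_i^{-1/p}\lesssim k^{-1/p}.
\]
As $p>1$, we also have $\|\sum_lX_l''\|_{p,\infty}\lesssim2^{-i_0}$. Thus
$X\in\cL_{p,\infty}$. For $k_i=\lfloor R_i^d/4\rfloor$, the same decomposition
gives
\[
 \mu(3k_i,X_i)\leq\mu(k_i,X)+C2^{-i_0}k_i^{-1/p}.
\]
By \eqref{eq:ex}, $k_i^{1/p}\mu(k_i,X)\geq c-C2^{-i_0}$ for all $i\geq i_0$,
with $c>0$ independent of $i_0$. The right side of \eqref{eq:weyl} is
$O(2^{-i_0})$. So \eqref{eq:weyl} fails once $i_0$ is large.
\end{proof}

\end{document}
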